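# Effective-range law for the unitary Fermi polaron: a proof for the square well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an impurity in an infinite ideal Fermi sea at $T=0$, with equal masses and a local attractive well tuned to unitarity. For a class of wells that includes the square well, we prove that the impurity binds no cluster of majority atoms, whatever their number. We then prove that the polaron energy tends to its zero-range value and that the leading correction is linear in the effective range. The slope is the same for every well in the class and is an expectation value in the zero-range model. Two wells with equal effective range give the same energy up to $O((k_FR)^\nu)$ for every $\nu<2$, where $R$ is the range. No nodal constraint or truncation in particle-hole pairs is used.

## I. Introduction

An impurity dressed by a Fermi sea is among the simplest strongly correlated systems realized with cold atoms [1]. At unitarity and zero range its energy is a universal fraction of the Fermi energy $E_F$, estimated accurately by variational and diagrammatic methods [2,3]. Real interactions, and most of those used in simulations, have a finite range $R$.

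Pessoa, Vitiello, and Peña Ardila [4] studied the range dependence by fixed-node diffusion Monte Carlo, with a square well and up to 57 majority atoms. Writing the polaron energy as $-\frac35E_FA$, they fitted their data to
$$A\simeq\mathcal A+\eta\,k_FR, \tag{1}$$
and found that the intercept agrees with a zero-range simulation.

Werner and Castin [5] obtained a general formula for such slopes by a formal short-distance argument for a finite system. For the polaron, range corrections have been calculated with one particle-hole pair [6,7], by fixed-node Monte Carlo [7], and for a static impurity [8].

Rigorous work has concentrated on the zero-range model. Moser and Seiringer proved stability of the $N+1$ system [9] and a lower bound on the polaron energy that is uniform in $N$ [10]. Goto recently proved stability for arbitrary numbers of both species at equal masses [11].

These results do not establish Eq. (1). A resonant well has depth of order $R^{-2}$. If it bound a cluster of any size, the ground-state energy would diverge as $-R^{-2}$, and a fixed-node calculation could miss that state. Zero-range stability does not exclude this. Indeed, a balanced gas with a purely attractive well collapses at large particle number. Moreover, the infinite sea has no excitation gap, so ordinary perturbation theory in $R$ does not apply.

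In this work we resolve both difficulties. To our knowledge, this is the first proof of the zero-range limit and of the linear law for a mobile impurity with a local potential in an infinite three-dimensional sea.

## II. System and Method

We set $\hbar^2/2m=k_F=1$ and write $\int_k=\int d^3k/(2\pi)^3$. The bath is described by the Fock space of particles and holes over the infinite Fermi sea, with field $\psi$. Its energy $H_b$ is the sum of $|k^2-1|$ over all excitations. With $x_0,p_0$ the impurity position and momentum,
$$H_R=H_0-\int d^3x\,W(x-x_0)\,\psi^\dagger(x)\psi(x),\qquad H_0=p_0^2+H_b .$$
The interaction has zero relative form bound. Its low-momentum part is bounded, and its high-momentum part is at most $\|W\|_\infty$ times the number of fast particles.

The polaron energy $E_R$ is the bottom of the spectrum on states with equally many particles and holes.

### A. Short-range wells

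Let $W(r)=R^{-2}W_1(r/R)$, where the profile $W_1\ge0$ is bounded, radial, and supported in the unit ball. Unitarity means that $-2\nabla^2u=Wu$ has a positive solution with $u=1/r$ for $r\ge R$. Define $\sigma=Wu/8\pi$. Then $\int\sigma=1$ and
$$\frac{u(r)}{8\pi}=\int\frac{\sigma(r')\,d^3r'}{8\pi|r-r'|}. \tag{2}$$
By Plancherel's formula, the effective range is
$$r_e=2\int_0^\infty(1-r^2u^2)\,dr=8\pi\int_k\frac{1-\hat\sigma(k)^2}{k^4}. \tag{3}$$

We call the well *admissible* if it meets two conditions, both of which concern only the two-body problem.

**(W1)** Apart from the simple eigenvalue 1, the spectrum of $W^{1/2}(-2\nabla^2)^{-1}W^{1/2}$ lies below $0.252$.

**(W2)** There is a positive mixture of Gaussians $m(k)=\int_{z\ge0} e^{-zk^2}d\alpha(z)$ such that $m\ge\hat\sigma^2$ and
$$\int_0^\infty m\,e^{-ck^2}dk\le\frac98\int_0^\infty\hat\sigma^2e^{-ck^2}dk\qquad\text{for all }c\ge0 .$$

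The square well of Ref. [4] has $W=\pi^2/2R^2$ for $r<R$, and $r_e=R$. Appendix A shows that it is admissible, as are all resonant profiles sufficiently close to it in total variation.

### B. Pair amplitudes

Define
$$(B(r)\Psi)(X)=\psi(X+r/2)\,\Psi(X-r/2).$$
This is the amplitude for finding a majority atom at separation $r$ from the impurity. It depends on the pair center $X$, with conjugate momentum $P$, and on the remaining bath. The interaction equals $-\int W B^\dagger B\,d^3r$.

We use the Birman–Schwinger principle in the form
$$VGV^\dagger\le Y\iff V^\dagger Y^{-1}V\le G^{-1}\qquad(G,Y>0). \tag{4}$$
Both sides say that $\|Y^{-1/2}VG^{1/2}\|\le1$. For $E<0$ put $G=(H_0-E)^{-1}$. Then $E\le E_R$ if and only if
$$Q_R(S)=\int\frac{\|S(r)\|^2}{W(r)}\,d^3r-\Big\|G^{1/2}\!\int B(r)^\dagger S(r)\,d^3r\Big\|^2\ge0 \tag{5}$$
for all $S=W^{1/2}U$ with $U$ square integrable.

### C. Zero-range model

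Separate the singular part of the pair propagator:
$$B(r)GB(r')^\dagger=\frac1{8\pi|r-r'|}-\Phi(r,r'),\qquad \phi(E)=\Phi(0,0). \tag{6}$$
Appendix B shows that $\phi$ is well defined. The state $\Psi=GB(0)^\dagger\xi$ obeys the free Schrödinger equation away from contact, and
$$B(r)\Psi=\frac{\xi}{8\pi r}-\phi\,\xi+o(1).$$
Thus $\phi\xi=0$ is the Bethe–Peierls condition at unitarity. As usual for point interactions [12], the zero-range energy is
$$E_0=\sup\{E<0:\phi(E)\ge0\}\equiv-\tfrac35\mathcal A .$$

In infinite volume a normalizable ground state need not exist. A *ground-state sequence* is a sequence of amplitudes $\xi_n$, each with finite $\langle P^2+H_b\rangle$, such that at $E=E_0$
$$\|GB(0)^\dagger\xi_n\|=1,\qquad\|\phi\,\xi_n\|\to0 .$$
Let
$$D=P^2/2+H_b-1-E,$$
which is minus the relative energy of the pair. At $E=E_0$ define
$$\mathcal D=\sup\,\limsup_n\,\langle\xi_n,D\xi_n\rangle,\qquad \mathcal C=\tfrac14\sup\,\limsup_n\|\xi_n\|^2 ,$$
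with suprema over ground-state sequences. The number $\mathcal C$ is Tan's contact, normalized as in Ref. [4].

## III. Results and Discussion

The first result excludes clusters of every size.

**Theorem 1.** *For an admissible well and every $N$, the free-space Hamiltonian*
$$H_N=p_0^2+\sum_{i=1}^N\big[p_i^2-W(x_i-x_0)\big]$$
*is nonnegative on wave functions antisymmetric in $x_1,\dots,x_N$.*

The theorem is sharp in the depth of the well, since any deeper well binds a dimer. The proof reduces the well to a rank-one potential. It then shows that exchange with all other atoms removes at most 90% of a positive two-body term. The remaining margin, uniform in $N$, controls the expansion in the Fermi sea.

**Theorem 2.** *The energy $E_0$ is finite and negative, ground-state sequences exist, and $\mathcal D$ and $\mathcal C$ are finite. As $R\to0$:*

*(i) For every admissible profile,*
$$E_R=E_0-\frac{\mathcal D}{32\pi}\,r_e+o(R). \tag{7}$$

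*(ii) If two admissible profiles are scaled to the same effective range, their polaron energies differ by $O(R^\nu)$ for every $\nu<2$.*

For the square well, Eq. (7) proves the law (1), with the exact zero-range intercept and
$$\eta=\frac{5\mathcal D}{96\pi}.$$
The slope is the Werner–Castin expression [5], evaluated on ground-state sequences. If different sequences give different values, the range selects the one of lowest energy. No assumption of uniqueness or of a nonzero quasiparticle weight is needed.

Since $D\ge-(1+E_0)$, we also obtain
$$\eta\ge-\frac{5\,\mathcal C}{24\pi}\max\Big(1-\frac35\mathcal A,\,0\Big). \tag{8}$$
This provides a check on simulations. The values $\mathcal A=0.979$ and $\mathcal C=3.04$ of Ref. [4] require $\eta\ge-0.084$, whereas the slope quoted there is $-0.233(14)$. The three numbers therefore cannot all be infinite-volume values in the convention of Eq. (1). The conflict disappears if the quoted slope is that of $-A$. That reading also agrees with the stronger binding at positive $r_e$ found in Ref. [7].

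The proofs use earlier ideas. Isolating the odd part of the exchange kernel, and sharing it among atoms according to their kinetic energies, is due to Moser and Seiringer [9] in the zero-range model. The form factor $Wu$ is that of the Ernst–Shakin–Thaler construction [13].

Theorem 1 is proved entirely by hand. Theorem 2 also uses a zero-range regularity theorem of Ref. [9], stated in Appendix B, whose constant was evaluated numerically in that paper.

## IV. Conclusions

The resonant square well binds no $N+1$ cluster at equal masses. Its polaron energy in the infinite sea approaches the zero-range value with a correction linear in $r_e$. The coefficient is common to all admissible wells, and the shape of the well can matter only at essentially second order.

We have not determined the value or sign of $\eta$, and the remainder in Eq. (7) is proved only to be $o(R)$. Finite simulation cells, the effective mass, and interactions between polarons are not treated.

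## Appendix A: Absence of clusters

### 1. The square well is admissible

Set $R=1$. Matching zero-energy solutions at $r=1$ gives the eigenvalues in (W1) as $(\pi/2z)^2$. Here $z$ is a positive zero of $\cos z$ for $l=0$, and of $j_{l-1}(z)$ for $l\ge1$. The second largest eigenvalue is $1/4$.

For (W2), we have
$$\hat\sigma(k)=\frac{\cos k}{1-4k^2/\pi^2}=\prod_{n\ge1}\Big(1-\frac{k^2}{z_n^2}\Big),\qquad z_n=(n+\tfrac12)\pi .$$
Let $\beta=\sum_{n\ge1}z_n^{-2}=\frac12-\frac4{\pi^2}$ and take the Gaussian mixture
$$m(k)=\tfrac45e^{-2\beta k^2}+\tfrac15(1+\beta k^2)^{-2}.$$

On $[0,z_1)$ both $\hat\sigma e^{\beta k^2}$ and $\hat\sigma(1+\beta k^2)$ decrease from 1. Hence $m/\hat\sigma^2$ increases from 1 to infinity there. For $k\ge z_1$,
$$\frac m{\hat\sigma^2}\ge\frac15\Big(\frac{4k^2/\pi^2-1}{1+\beta k^2}\Big)^2\ge\frac15\Big(\frac8{1+\beta z_1^2}\Big)^2>1.3 .$$
So $m\ge\hat\sigma^2$, and $m-1.11\hat\sigma^2$ changes sign once, from negative to positive. Its integral is negative, because
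$$\int_0^\infty m\,dk=\frac25\sqrt{\frac\pi{2\beta}}+\frac\pi{20\sqrt\beta}<2.14,\qquad \int_0^\infty\hat\sigma^2dk=\frac{\pi^3}{16}>1.937 .$$
The integral remains negative with any decreasing positive weight. This proves (W2) with $1.11$ in place of $9/8$.

A change of size $\epsilon$ in the total variation norm of a resonant profile changes $\hat\sigma$ by $O(\epsilon)/(1+k^2)$. It therefore changes $\hat\sigma^2$ by $O(\epsilon)m$, and both conditions persist for small $\epsilon$.

### 2. A one-body inequality

Put $\rho=0.495$ and $b=1+\rho$. Let $w$ be the positive multiple of $\sigma$ with $\int_k\hat w^2/bk^2=1$, and define
$$\Theta(\tau)=\int_k\frac{\hat w(k)^2e^{-\tau bk^2}}{bk^2}.$$

**Lemma 1.** *For all $\tau>0$, $K\in\mathbb R^3$, and functions $g$,*
$$\int_s\int_t\bar g(s)g(t)\,\hat w(s)\hat w(t)\,e^{-\tau(s+t+K)^2-\tau\rho(s^2+t^2)/2}\ge-0.9\,\rho\,\Theta(\tau)\int_ss^2|g(s)|^2 .$$

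*Proof.* Condition (W2) is scale invariant, so take $\tau=1$. We drop the common factors of $2\pi$. With $s'=s+2K/5$ and $t'=t+2K/5$,
$$e^{-(s+t+K)^2}=h(s)h(t)\,[\cosh(2s'\!\cdot t')-\sinh(2s'\!\cdot t')],$$
where $h(s)=\exp(-s'^2-2K\cdot s'/5-K^2/50)$. Both hyperbolic kernels are positive semidefinite, by their power series. It therefore suffices to bound the norm of the operator with kernel
$$f(s)h(s)\sinh(2s'\!\cdot t')\,h(t)f(t),\qquad f(s)=\hat w(s)e^{-\rho s^2/2}/|s|. \tag{A1}$$

Write this operator as $fV^\dagger Vf$. Its norm equals $\|Vf^2V^\dagger\|$, which is monotone and subadditive in $f^2$. Normalize $m$ in (W2) to majorize $\hat w^2$. Then
$$f^2\le\int d\alpha(z)\int_{\rho+z}^\infty e^{-vs^2}dv .$$
So we need the norm $n(v)$ of (A1) with $f=e^{-vs^2/2}$, for $v\ge\rho$.

Define $x\in(0,0.51)$ by $v=(1-x)^2/x$, and take $K$ along the third axis. In each transverse direction the kernel $e^{-v(s^2+t^2)/2-(s-t)^2}$ has eigenvalues $\sqrt{\pi x}\,x^j$ with parity $(-1)^j$, by Mehler's formula. The addition formula for $\sinh$ then gives
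$$n(v)\le\pi x\max(t_-,\,x\,t_+).$$
Here $t_-$ and $t_+$ are the traces of the longitudinal kernels containing $\sinh$ and $\cosh$. Gaussian integration yields
$$t_\pm=\frac12\sqrt{\frac\pi v}\,\big[e^{-a_1K^2}\pm\theta e^{-a_2K^2}\big],$$
$$a_1=\frac{9-4/v}{25},\qquad a_2=\frac v{v+4},\qquad\theta=\frac{1-x}{1+x}.$$

For $v\ge0.495$ we have $a_1>0$ and $a_2\le3a_1$. The latter is equivalent to $v^2+48v-24\ge0$. Also $x(1+\theta)=1-\theta$. Hence both $t_-$ and $xt_+$ are at most
$$\frac12\sqrt{\frac\pi v}\,\max_{y\ge0}(y-\theta y^3)=\frac{\sqrt\pi}{3\sqrt{3v\theta}} .$$
Changing variables from $v$ to $x$,
$$\int_v^\infty n\le\frac{\pi^{3/2}}{3\sqrt3}\int_0^x\frac{(1+y)^{3/2}}{\sqrt{y(1-y)}}\,dy\le\frac{2\pi^{3/2}}{3\sqrt3}\sqrt x\,(1+1.1x).$$
We used $(1+y)^{3/2}(1-y)^{-1/2}\le1+3.3y$ on $[0,0.51]$, which follows from convexity and the endpoint values.

Now $x(v+1)=1-x+x^2$. The function $(1+1.1x)\sqrt{1-x+x^2}$ is increasing, and it is below $1.353$ at $x=0.51$. Therefore
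$$\int_v^\infty n\le0.261\,\frac{2\pi^{3/2}}{\sqrt{v+1}}=0.261\int\frac{e^{-(v+1)s^2}}{s^2}\,d^3s .$$
Set $v=\rho+z$, integrate against $d\alpha$, and use (W2). The norm of (A1) is at most $0.261\cdot\frac98\,b\,\Theta<0.9\,\rho\,\Theta$. ∎

### 3. Proof of Theorem 1

Work in the center-of-mass frame, with coordinates relative to the impurity. Let $K$ and $T$ denote the total momentum and kinetic energy of the fermions present in a state. Then $H_N=K^2+\sum_i(p_i^2-W_i)$.

Write
$$W=2\Pi+W_\perp,\qquad \Pi=\frac{|Wu\rangle\langle Wu|}{2\langle u,Wu\rangle},\qquad W_\perp\ge0 .$$
The operator $|p|^{-1}\Pi|p|^{-1}$ is the projector on the top eigenvector of $|p|^{-1}W|p|^{-1}$. Hence $b\Pi=|w\rangle\langle w|$, and (W1) gives $W_\perp\le0.504(p^2-\Pi)$. It follows that
$$p^2-W=\rho p^2-b\Pi+(1-\rho)(p^2-\Pi)-W_\perp\ge\rho p^2-|w\rangle\langle w|+\tfrac1{504}W_\perp . \tag{A2}$$

For $\mu>0$ consider
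$$1-c(w)\,(K^2+\rho T+\mu)^{-1}c^\dagger(w), \tag{A3}$$
where $c(w)$ annihilates a fermion in the orbital $w$. Normal ordering splits (A3) into a direct term and an exchange term.

With $D'=\rho K^2/b+\rho T+\mu$, the direct term is
$$1-\int_k\frac{\hat w^2}{b(k+K/b)^2+D'}\ge1-\int_k\frac{\hat w^2}{bk^2+D'}\equiv d(D').$$
The inequality holds because, in position space, the shift only multiplies a nonnegative integrand by a phase. The function $d$ is increasing and satisfies
$$d(y)=y\int_0^\infty\Theta(\tau)e^{-\tau y}d\tau .$$

With $\xi_\tau=e^{-\tau(\rho T+\mu)/2}\xi$, the expectation of the exchange term is
$$\int_0^\infty\! d\tau\int_s\int_t\hat w(s)\hat w(t)\,\big\langle c_s\xi_\tau,\;e^{-\tau(s+t+K)^2-\tau\rho(s^2+t^2)/2}\,c_t\xi_\tau\big\rangle .$$
Apply Lemma 1 at fixed momenta of the other atoms. This expression is at least
$$-0.9\int_0^\infty\Theta(\tau)\langle\xi_\tau,\rho T\xi_\tau\rangle\,d\tau\ge-0.9\,\langle\xi,d(D')\xi\rangle .$$
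So (A3) is at least $d(D')/10$. Equations (4) and (A2) now give
$$H_N+\mu\ge\tfrac1{10}\,c^\dagger(w)\,d(D')\,c(w)+\tfrac1{504}\sum_iW_{\perp,i}\ge0 . \tag{A4}$$
Letting $\mu\to0$ proves the theorem. ∎

### 4. Quantitative form

On free-space pair amplitudes put $L^2=P^2/2+T+\mu$ and $L_R=\min(L,1/R)$. Define
$$JS=\int S\,d^3r,\qquad\mathcal N(S)^2=\|L_R^{1/2}JS\|^2+\int\frac{\|S-\sigma JS\|^2}{W}\,d^3r .$$
Since $\int W\propto R$, the Cauchy–Schwarz inequality gives
$$\int\|L_R^{1/2}S\|\,d^3r\le C\mathcal N(S),\qquad\int\|S\|\,d^3r\le\|JS\|+CR^{1/2}\mathcal N(S). \tag{A5}$$

**Lemma 2.** *In free space, the form (5) at energy $-\mu$ is at least $c\,\mathcal N(S)^2$, with $c>0$ independent of $N$, $\mu$, and $R$.*

*Proof.* A nonzero total momentum only increases $\mu$, so we use the center-of-mass frame. There $B(r)=e^{iK\cdot r/2}\psi(r)$.

Let $e$ be the normalized function $W^{1/2}u$, and decompose $W^{1/2}\psi(r)\Psi=e(r)\xi_0+Z(r)$ with $Z\perp e$. Then $\xi_0=\sqrt{2/b}\;c(w)\Psi$ and $\|Z\|^2=\langle\sum_iW_{\perp,i}\rangle$.

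Put $\ell=RL_R$ and $Y=\ell|e\rangle\langle e|+(1-|e\rangle\langle e|)$. We have $D'\ge\rho L^2$, and scaling gives $d(y)\ge c\min(R\sqrt y,1)$. Inside the well, $|e^{iK\cdot r/2}-1|\le2\ell$. With $V\Psi=W^{1/2}B(r)\Psi$, Eq. (A4) therefore gives
$$\langle V\Psi,YV\Psi\rangle\le C\big(\|\ell^{1/2}\xi_0\|^2+\|Z\|^2\big)\le C'\langle\Psi,(H_N+\mu)\Psi\rangle .$$
By Eq. (4), $VGV^\dagger\le(1+Y/C')^{-1}$. So the form (5) is at least $c\langle U,YU\rangle$, where $S=W^{1/2}U$.

Finally write $U=e\zeta+U_\perp$ with $U_\perp\perp e$. The function $W^{1/2}e$ is a constant times $R^{1/2}\sigma$, and $\|JW^{1/2}U_\perp\|\le CR^{1/2}\|U_\perp\|$. Since $\int\sigma^2/W\propto1/R$, we get $\mathcal N(S)^2\le C\langle U,YU\rangle$. ∎

## Appendix B: Estimates in the Fermi sea

Throughout, $R\le1$ and $E\le-e_0$ for a fixed $e_0>0$.

### 1. Separation of the slow modes

Choose $k_c\ge2$. Add fictitious noninteracting modes with $|k|<k_c$ and energy $k^2$. Together with the physical modes above $k_c$, they form a free-space field $\psi_v$ with kinetic energy $T$. The physical problem is the invariant subspace in which the fictitious modes are empty.

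Now $\psi=\psi_v+\psi_s$, where $\psi_s$ contains only momenta below $k_c$. By the anticommutation relations, $\psi_s(x)$ and all its derivatives are bounded operators. Split $B=B_v+B_s$ accordingly.

Let $H_<\ge0$ be the excitation energy of the physical modes below $k_c$. Let $N_>\le T/k_c^2$ count the particles above $k_c$. Define
$$\mathcal E=p_0^2+T+H_<-E,\qquad L^2=P^2/2+T+H_<-E,\qquad\|\xi\|_\gamma=\|L^\gamma\xi\| .$$
Then $G^{-1}=\mathcal E-N_>$ and $D=L^2-N_>-1$. Also
$$0\le G-\mathcal E^{-1}\le2N_>\mathcal E^{-2}\le2k_c^{-2}\mathcal E^{-1}. \tag{B1}$$
The pair $(B_v,\mathcal E^{-1})$ is the free-space problem with $\mu=H_<-E$.

For a function $F$ of the momenta, normal ordering splits $B_vFB_v^\dagger$ into two terms. The direct term is an integral over the relative momentum $q$ of the pair. The exchange term is $-\int_s\int_t\langle c_t\zeta,Fc_s\xi\rangle$, where $\xi$ and $\zeta$ are evaluated at pair momenta $p_0+t$ and $p_0+s$.

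**Lemma 3.** *Suppose $|F|\le\mathcal E^{-p}$, $\gamma+\gamma'=3-2p$, and $|\gamma-\gamma'|<2p$. Then the exchange term is bounded by $C\|\zeta\|_{\gamma'}\|\xi\|_\gamma$, with $C$ depending only on the exponents.*

*Proof.* Fix the other excitations and $p_0+s+t$. Let $L_s,L_t$ be the values of $L$ on $\xi,\zeta$. Up to absolute constants, $L_s^2\asymp s^2+\kappa^2$, $L_t^2\asymp t^2+\kappa^2$, and $\mathcal E\asymp L_s^2+L_t^2$, with a common $\kappa$.

Choose $a$ so that $\gamma+a$ and $\gamma'+a$ both lie in $(1-2p,1)$. Then
$$\int_t\frac{\mathcal E^{-p}}{L_s^\gamma L_t^{\gamma'}}\,\frac{s^2L_s^a}{t^2L_t^a}\le C\frac{s^2}{L_s^2},$$
and likewise with the roles reversed. Apply the Schur test with weight $s^2L_s^a$. The sum of $s^2/L^2$ over the atoms is $T/L^2\le1$, which proves the claim. ∎

### 2. Expansion of the pair propagator

**Lemma 4.** *Let $\gamma,\gamma'<3/2$ and $\gamma+\gamma'=1+\delta$. The matrix elements between $\zeta$ and $\xi$ of the following operators are bounded by $CR^\delta\|\zeta\|_{\gamma'}\|\xi\|_\gamma$:*

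*(a) $\phi$, if $\delta=0$;*

*(b) $\Phi(r,r')-\phi$ for $|r|,|r'|\le R$, if $0\le\delta<1$;*

*(c) $\iint\sigma(r)\sigma(r')\Phi(r,r')-\phi+r_eD/32\pi$, if $1<\delta<2$.*

*Proof.* We treat three contributions.

*Direct term of $B_vGB_v^\dagger$.* It contributes $-\int_qe^{iq\cdot(r-r')}\Delta(q)$ to $\Phi$, where
$$\Delta(q)=\frac1{2q^2+L^2-N_>-\mathbf 1_{|q+P/2|>k_c}}-\frac1{2q^2}.$$
The first denominator is at least $q^2+L^2/2$, and it equals $2q^2+D$ for $|q|>CL$. Hence
$$|\Delta|\le\frac{CL^2}{q^2(q^2+L^2)},\qquad\Big|\Delta+\frac D{4q^4}\Big|\le\frac{CL^4}{q^4(q^2+L^2)} .$$
For (a) and (b), integrate the first bound against $(R|q|)^\delta$. For (c), use Eq. (3) and integrate the second against $1-\hat\sigma^2\le C(R|q|)^\delta$. Each integral is at most $CR^\delta L^{1+\delta}$.

*Exchange term.* The dependence on $r,r'$ is a phase containing two relative momenta, each at most $\mathcal E^{1/2}$. The kernels in (a)–(c) are thus bounded by $CR^\delta\mathcal E^{-1+\delta/2}$. Lemma 3 applies, since $\gamma,\gamma'<3/2$ implies $|\gamma-\gamma'|<2-\delta$.

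*Terms containing $B_s$.* Let $Z$ denote one of the following operators, with the stated order $\delta$:

- $B(r)$ or $\int\sigma B$, with $\delta=0$;
- $B(r)-B(0)$, with $0\le\delta\le1$;
- $\int\sigma B-B(0)$, with $1\le\delta\le2$.

Its two parts satisfy
$$\|\mathcal E^{a/2}GZ_v^\dagger\xi\|\le CR^\delta\|\xi\|_{a+\delta-1/2}\qquad(a+\delta<\tfrac12), \tag{B2}$$
$$\|\mathcal E^{a/2}Z_s^\dagger\xi\|\le CR^\delta\|\xi\|_{a+\delta}\qquad(|a|\le2). \tag{B3}$$

To prove (B2), square its left side. The kernel is bounded by $CR^{2\delta}\mathcal E^{-p}$ with $p=2-a-\delta>3/2$. The direct integral is at most $CR^{2\delta}L^{3-2p}$, and Lemma 3 bounds the exchange term.

To prove (B3), identify $X$ with $x_0$, so that $\mathcal E\asymp L^2$ and $B_s(r)=e^{-iP\cdot r/2}\psi_s(x_0+r)$. The commutator of $\mathcal E$ with $\psi_s$ is linear in $p_0$ with bounded coefficients. By duality and interpolation, $\psi_s$, $\psi_s^\dagger$, and their derivatives are bounded in $\|\cdot\|_a$ for $|a|\le2$. Now expand the two factors in $r$. The linear terms vanish on averaging with $\sigma$.

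Each difference in (b) and (c) telescopes into terms with one factor of order $\delta$ and one of order zero. Consider $\langle Z_s^\dagger\zeta,GZ'^\dagger\xi\rangle$, with orders $\delta_1+\delta_2=\delta$, and take $a=\delta_1-\gamma'$. Then $|a|<2$ and $a+\delta_2=\gamma-1<1/2$. Inserting $\mathcal E^{-a/2}\mathcal E^{a/2}$ and using (B2) and (B3) gives the required bound. The adjoint terms and case (a) are treated in the same way. ∎

The same two estimates give
$$\|GB(r)^\dagger\xi\|\le C\|\xi\|_{-1/2}. \tag{B4}$$
They also show that the terms of $\phi$ containing $B_s$ are bounded from $\|\cdot\|_0$ to $\|\cdot\|_{\gamma-1}$ for every $\gamma<3/2$.

### 3. Coercivity and regularity

We use the following result of Moser and Seiringer (Ref. [9], Theorem 2). Let $\Gamma$ be the free-space version of $\phi$, normalized so that its direct term is $L$. For all $N$, all $\mu>0$, $0\le\beta\le2$, and $\|\xi\|_{(\beta+1)/2}<\infty$,
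$$\|\Gamma\xi\|^2_{(\beta-1)/2}\ge(1-\Lambda_\beta)\,\|\xi\|^2_{(\beta+1)/2}. \tag{B5}$$
The constant $\Lambda_\beta$ depends only on $\beta$ and the mass ratio, and it increases with $\beta$. Their numerical evaluation gives $\Lambda_2<1$ for impurity-to-fermion mass ratios of at least $0.82$, which includes our case. A nonzero total momentum again only increases $\mu$.

**Lemma 5.** *(a) For small $R$, uniformly in $E\le-e_0$,*
$$Q_R(S)\ge c\,\mathcal N(S)^2-C\|JS\|^2,\qquad\phi\ge cL-C .$$
*(b) If $1/2\le\gamma<3/2$ and $\|\xi\|_{1/2}<\infty$, then*
$$\|\xi\|_\gamma\le C\big(\|\phi\xi\|_{\gamma-1}+\|\xi\|_0\big).$$

*Proof.* (a) Lemma 2 applies to the free-space part of $Q_R$. The terms containing $B_s$ are at most $C(\int\|S\|)^2$, by (B2) and (B3). It remains to bound the positive form
$$\Big\|(G-\mathcal E^{-1})^{1/2}\!\int B_v^\dagger S\Big\|^2 .$$
At the cost of a factor 2, we may treat the parts of $S$ with $L\le1/R$ and $L>1/R$ separately.

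For the first part, (B1) bounds the direct term by $Ck_c^{-2}L+C/L$. Lemma 3 with $p=1$ bounds the exchange term. By (A5), the total is at most $Ck_c^{-2}\mathcal N(S)^2+C(\int\|S\|)^2$.

For the second part, (B1) and the positivity in Lemma 2 give the bound $2k_c^{-2}\int\|S\|^2/W$. Since $L_R=1/R$ there, this is at most $Ck_c^{-2}\mathcal N(S)^2$.

The constants multiplying $k_c^{-2}$ do not depend on $k_c$. Choose $k_c$ large, then $R$ small, and use (A5). This proves the first inequality. The second follows by taking $S=\sigma\xi$ and letting $R\to0$, using Eq. (2) and Lemma 4.

(b) By Lemma 3, $L^{\gamma-1}\Gamma L^{-\gamma}$ is a locally bounded analytic family for $-1/2<\operatorname{Re}\gamma<3/2$, and so is norm continuous. By (B5), it is uniformly bounded below for $1/2\le\gamma<3/2$. At $\gamma=1/2$ it is self-adjoint, hence invertible. The method of continuity makes it invertible throughout this interval.

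By (B1) and Lemma 3, $\phi$ is a fixed multiple of $\Gamma$ plus two terms. The first has norm $O(k_c^{-2})$ from $\|\cdot\|_\gamma$ to $\|\cdot\|_{\gamma-1}$. The second consists of the $B_s$ terms and a multiplier bounded by $C/L$. It is bounded from $\|\cdot\|_0$ to $\|\cdot\|_{\gamma-1}$.

For large $k_c$, a Neumann series absorbs the first term, both at $\gamma$ and at $1/2$. The two inverses agree by uniqueness. Moving the second term to the right side proves (b). ∎

## Appendix C: Proof of Theorem 2

We return to the physical subspace. For $E$ in a compact subset of $(-\infty,0)$, the weight $L$ is comparable to $(P^2/2+H_b+1)^{1/2}$. From Step 2 on, $L$ denotes this fixed weight.

**Step 1: $E_0$ is finite and negative.** Writing $B=B(0)$, the resolvent identity gives
$$\phi(E')-\phi(E)=(E-E')\,BG_EG_{E'}B^\dagger . \tag{C1}$$
So $\phi$ decreases with $E$. By Lemma 5(a), $\phi(-\lambda)\ge1$ for some large $\lambda$.

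Following Chevy [2], take a normalized $\xi$ with one hole, spread uniformly over the sea, and no particles. Restrict its total momentum to a ball of radius $|E|^{1/2}$. The operator $B^\dagger$ either creates a particle or refills the hole. By monotonicity, the first process gives a contribution to $\langle\phi\rangle$ that stays bounded above as $E\uparrow0$. The second contributes at most $-c/|E|$. Hence $-\lambda\le E_0<0$.

**Step 2: reduction to bounded operators.** Let $E$ be near $E_0$. By Lemma 5(a), for $M$ large and $R$ small,
$$\tilde Q_R=Q_R+MJ^\dagger L^{-1}J\ge c\,\mathcal N^2,\qquad\tilde\phi=\phi+ML^{-1}\ge cL .$$
Define
$$\mathcal K_R=ML^{-1/2}J\tilde Q_R^{-1}J^\dagger L^{-1/2},\qquad\mathcal K_0=ML^{-1/2}\tilde\phi^{-1}L^{-1/2}.$$
By Eq. (4), $E\le E_R$ if and only if $\mathcal K_R(E)\le1$. Likewise $\phi(E)\ge0$ if and only if $\mathcal K_0(E)\le1$. Equations (C1) and (B4) make $\mathcal K_0$ norm continuous, so $\|\mathcal K_0(E_0)\|=1$.

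**Step 3: expansion in the range.** Fix $1<\nu<2$ and put $\gamma=(1+\nu)/2$. For a unit vector $v$, let $f=\sqrt M L^{-1/2}v$ and $\xi=\tilde\phi^{-1}f$. Lemma 5(b) gives $\|\xi\|_\gamma\le C$.

We have
$$\langle v,\mathcal K_Rv\rangle=\sup_S\big[2\operatorname{Re}\langle f,JS\rangle-\tilde Q_R(S)\big].$$
Substitute $S=\sigma\xi+S'$. By Eq. (2), the singular part of (6) cancels the term $\sigma/W$. This leaves
$$\langle v,\mathcal K_Rv\rangle=2\langle f,\xi\rangle-\tilde Q_R(\sigma\xi)+\sup_{S'}\Big[-2\operatorname{Re}\!\int\langle S',\varrho\rangle\,d^3r-\tilde Q_R(S')\Big],$$
with the residual
$$\varrho(r)=\int\sigma(r')\,[\Phi(r,r')-\phi]\,\xi\,d^3r' .$$

Lemma 4(b) gives $\|\varrho\|_{-1/2}\le CR^{\nu/2}$ and $\|\varrho\|_0\le CR^{(\nu-1)/2}$. Hence $\|L_R^{-1/2}\varrho\|\le CR^{\nu/2}$. By (A5) and the coercivity of $\tilde Q_R$, the last supremum is $O(R^\nu)$.

Lemma 4(c) evaluates $\tilde Q_R(\sigma\xi)$. Uniformly in $v$ and $E$, we obtain
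$$\langle v,\mathcal K_Rv\rangle=\langle v,\mathcal K_0v\rangle+\frac{r_e}{32\pi}\langle\xi,D\xi\rangle+O(R^\nu). \tag{C2}$$

**Step 4: solving for the energy.** Let $\xi_v$ be the vector $\xi$ at $E=E_0$. At this energy define
$$\Psi_v=GB^\dagger\xi_v,\qquad\varepsilon_v=1-\langle v,\mathcal K_0v\rangle\ge0 .$$
Put $E=E_0+t$. By (C1), (B4), and Lemma 5(b), $\|\xi-\xi_v\|_1=O(t)$. Equations (C1) and (C2) therefore give
$$\langle v,\mathcal K_Rv\rangle-1=-\varepsilon_v+t\|\Psi_v\|^2+\frac{r_e}{32\pi}\langle\xi_v,D\xi_v\rangle+O(R^\nu+t^2). \tag{C3}$$

We next bound $\|\Psi_v\|$ from below. At $E_0$, the identity $\sqrt ML^{-1/2}\xi_v=\mathcal K_0v$ gives
$$\|\xi_v\|\ge\frac{1-\varepsilon_v}{\sqrt M},\qquad\langle\xi_v,\phi\xi_v\rangle=\langle v,(\mathcal K_0-\mathcal K_0^2)v\rangle\le\varepsilon_v .$$
From $\phi(-\lambda)\ge1$ and (C1), we have $\|\xi_v\|^2\le\varepsilon_v+\lambda\|\Psi_v\|^2$. So there are $\varepsilon_*,c_*>0$ such that $\|\Psi_v\|^2\ge c_*$ whenever $\varepsilon_v\le\varepsilon_*$.

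For these $v$, the ratio $x_v=\langle\xi_v,D\xi_v\rangle/\|\Psi_v\|^2$ is bounded. Define
$$F(r)=\inf_{\varepsilon_v\le\varepsilon_*}\Big[\frac{\varepsilon_v}{\|\Psi_v\|^2}-\frac{r\,x_v}{32\pi}\Big].$$
Since $\inf\varepsilon_v=0$, we have $F(r)=O(r)$.

Take $t=F(r_e)\pm C_1R^\nu$ in (C3), with $C_1$ large and $R$ small. With the upper sign, a near minimizer makes (C3) positive. With the lower sign, (C3) is nonpositive for $\varepsilon_v\le\varepsilon_*$, and it is at most $-\varepsilon_*+O(R)$ for all other $v$. By Step 2,
$$E_R=E_0+F(r_e)+O(R^\nu). \tag{C4}$$

The function $F$ is built from the zero-range model and the constants $M$ and $\varepsilon_*$. These can be chosen in common for any two profiles, which proves part (ii).

**Step 5: the slope.** For each fixed $\varepsilon>0$, vectors with $\varepsilon_v>\varepsilon$ do not affect $F(r)$ once $r$ is small. Hence
$$\lim_{r\downarrow0}\frac{F(r)}r=-\frac1{32\pi}\,\lim_{\varepsilon\downarrow0}\;\sup_{\varepsilon_v\le\varepsilon}x_v . \tag{C5}$$
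It remains to identify the last limit with $\mathcal D$.

If $\varepsilon_v\to0$, then $\phi\xi_v=\sqrt ML^{-1/2}(1-\mathcal K_0)v\to0$. So $\xi_v/\|\Psi_v\|$ is a ground-state sequence, and such sequences exist.

Conversely, given a ground-state sequence $\xi_n$, put $v_n=\sqrt ML^{-1/2}\xi_n$. Extending $v\mapsto\xi_v$ linearly, we have
$$\xi_{v_n}=\xi_n-\tilde\phi^{-1}\phi\,\xi_n .$$
The last term tends to zero in $\|\cdot\|_1$, by Lemma 5(b). Thus $(1-\mathcal K_0)v_n\to0$ and $\|\Psi_{v_n}\|\to1$.

By (B4), $\|v_n\|$ is bounded below, so the unit vectors $\hat v_n=v_n/\|v_n\|$ have $\varepsilon_{\hat v_n}\to0$. The bound $\|\Psi_{\hat v_n}\|^2\ge c_*$ then bounds $\|v_n\|$ from above. Consequently $\limsup\|\xi_n\|_1\le C$, with $C$ independent of the sequence, and
$$\langle\xi_n,D\xi_n\rangle-x_{\hat v_n}\to0 .$$

So $\mathcal C$ and $\mathcal D$ are finite, and the right side of (C5) equals $-\mathcal D/32\pi$. Together with (C4), this proves part (i). ∎
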